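\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\QED}{\mbox{}\hspace*{\fill}{$\Box$}\medskip}

\title{Optimal Bounds for Directed Max-Leaf Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell(D)$ and $\ell_s(D)$ be the largest number of leaves in an out-tree
and in an out-branching (a spanning out-tree) of a digraph $D$. An arc is
useless if it lies in no out-branching. For digraphs without useless arcs,
Bonsma and Dorn proved that $\ell(D)\le 3\ell_s(D)$, and they expected the true
factor to be $5/2$. They also proved that $\ell_s(D)=\Omega(\sqrt n)$ for such
digraphs with $n$ vertices and minimum in-degree 3.

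We give the exact form of the first bound, for all digraphs. If
$\ell_s(D)=k\ge2$ and $D$ has $u$ useless arcs, then $\ell(D)\le 3k-1+u$, and
equality occurs for all $k$ and $u$. In particular the factor $5/2$ is false.

We extend the second bound to minimum in-degree $d$. Up to a factor
$1-O(\sqrt{\ln d/d})$, uniformly in $n$, the least possible value of
$\ell_s(D)$ is the minimum of $(p-1)d+n/p$ over positive integers $p$. This is
about $2\sqrt{dn}$ when $n/d$ is large. For oriented graphs the same holds with
$2d$ in place of $d$.
\end{abstract}

\section{Introduction}

A connected undirected graph has a spanning tree with as many leaves as any of
its subtrees. If its minimum degree is at least 3, then a quarter of its
vertices can be made leaves~\cite{KW}, and this fraction tends to 1 as the
minimum degree grows~\cite{KW,CWY}. All of these statements fail for directed
graphs, and in this paper we determine by how much they fail.

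An \emph{out-tree} of a digraph $D$ is a rooted subtree whose arcs point away
from the root, and its \emph{leaves} are its vertices of out-degree 0. An
out-tree that contains every vertex is an \emph{out-branching}. We write
$\ell(D)$ for the largest number of leaves of an out-tree, $\ell_s(D)$ for the
largest number of leaves of an out-branching, and $n$ for the number of
vertices. An arc is \emph{useless} if no out-branching contains it. Deleting
such arcs does not change $\ell_s(D)$, and a strongly connected digraph has
none.

Bonsma and Dorn~\cite{BD} showed how to decide whether $\ell_s(D)\ge k$ in time
$2^{O(k\log k)}n^{O(1)}$. The parameter function was later reduced to $4^k$ by
Kneis, Langer and Rossmanith~\cite{KLR} and to $3.72^k$ by Daligault, Gutin,
Kim and Yeo~\cite{DGKY}; see~\cite{KPSXZ} for recent conditional results. We do
not improve these running times. Our subject is the two main combinatorial
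bounds of~\cite{BD}, which to our knowledge have not been improved in the
literature.

The first bound, on which the algorithm of~\cite{BD} rests, says that
$\ell(D)/\ell_s(D)\le3$ if $D$ has no useless arcs. Bonsma and Dorn gave
examples with ratio $5/2$, asked for the worst ratio, and stated their belief
that it is $5/2$.

\medskip
\emph{We show that if $\ell_s(D)=k\ge2$ and $D$ has $u$ useless arcs, then
$\ell(D)\le3k-1+u$, and that this value is attained for every $k$ and $u$.}
For $u=0$ the upper bound gains only an additive constant. The matching examples
show that nothing more can be gained, and that the supremum of the ratio is 3.
\medskip

The second bound concerns degrees. Alon, Fomin, Gutin, Krivelevich and
Saurabh~\cite{AFGKS} proved that $\ell_s(D)\ge(n/4)^{1/3}-1$ for strongly
connected digraphs of minimum in-degree 3, and gave examples with
$\ell_s(D)=O(\sqrt n)$. In~\cite{BD} the lower bound was raised to
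$\frac14\sqrt n$, and the bound $\frac1{12}\sqrt n$ was proved for digraphs
without useless arcs. The same bounds hold for oriented graphs of minimum
in-degree 2. None of these bounds grows with the in-degree. Define
\[
g(n,h)=\min\Bigl\{(p-1)h+\frac np:\ p=1,2,3,\ldots\Bigr\}.
\]
The inequality of the means and the choice $p=\lceil\sqrt{n/h}\,\rceil$ give
\begin{equation}\label{eq:g}
2\sqrt{hn}-h\ \le\ g(n,h)\ \le\ 2\sqrt{hn}.
\end{equation}

\medskip
\emph{We show that every digraph without useless arcs and with minimum
in-degree at least $d$ satisfies $\ell_s(D)\ge(1-O(\sqrt{\ln d/d}))\,g(n,d)$,
and that for all $n>d\ge2$ there are strongly connected examples with
$\ell_s(D)\le g(n,d)$. For oriented graphs the answer is $g(n,2d)$.}

\paragraph{Overview of new techniques}
For the upper bound on $\ell(D)$ we follow the plan of~\cite{BD}, which treats
separately the leaves of an out-tree that cannot be avoided on the way to its
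root. We count the avoidable leaves with Menger's theorem, and charge each
unavoidable leaf to a detour or to a useless arc. In the extremal examples, a
vertex that ends a detour can be used to create a leaf elsewhere, but only by
ceasing to be a leaf itself. So the two sources of leaves cannot be combined.

For the degree bound we start from a spanning out-forest in which nearly all
vertices are leaves, and merge its trees along short paths. A tree that cannot
be merged cheaply contains a subdigraph of minimum in-degree nearly $d$. Such a
subdigraph yields nearly $d$ leaves, or nearly $2d$ in an oriented graph,
wherever it is entered. If $p$ trees remain, we keep the best one, which has
about $n/p$ leaves, and visit the other $p-1$ subdigraphs. We also use two ideas
of Daligault and Thomass\'e~\cite{DT}: choosing parents from a small hitting set
in an acyclic digraph, and covering the arcs by two acyclic digraphs. They
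obtained the cover for 2-connected rooted digraphs from the numberings of
Cheriyan and Reif~\cite{CR}. We use the generalization of these numberings by
Georgiadis and Tarjan~\cite{GT}.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:ratio} compares
$\ell(D)$ with $\ell_s(D)$, Section~\ref{sec:degree} contains the degree bound,
and Section~\ref{sec:disc} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General definitions}
Digraphs have no loops or parallel arcs. An \emph{oriented graph} has, in
addition, no directed cycle of length 2. An \emph{$(x,y)$-dipath} is a directed
path from $x$ to $y$. We always assume that $D$ has an out-branching. Let $C$ be
the set of vertices from which all vertices can be reached, and let
$X=V(D)\setminus C$. Then $D[C]$ is strongly connected and no arc goes from $X$
to $C$. In particular, an out-tree with root in $X$ lies in $X$.

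\paragraph{Operations on out-trees}
The in-neighbor of a vertex in an out-tree is its \emph{parent}. An
\emph{out-forest} is a union of vertex-disjoint out-trees. The next three facts
are used in~\cite{BD} as well.

\begin{propo}\label{p:extend}
An out-tree with root in $C$ has at most $\ell_s(D)$ leaves.
\end{propo}
\proof
Attach the missing vertices one at a time. No step decreases the number of
leaves.\QED

\begin{propo}\label{p:useless}
Let $s\in C$, and let $(x,y)$ be an arc with $y\in X$. This arc is not useless
if and only if some $(s,x)$-dipath avoids $y$.
\end{propo}
\proof
Such a dipath together with $(x,y)$ extends to an out-branching. Conversely, in
an out-branching containing $(x,y)$, the dipath from the root to $x$ avoids $y$,
and the root can be reached from $s$ within $C$.\QED

\begin{propo}\label{p:reroute}
Let $T$ be an out-tree with root $r$, and let $P$ be an $(x,r)$-dipath. Let
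$T_P$ consist of $P$ and the arcs of $T$ whose heads are not on $P$. Then $T_P$
is an out-tree on $V(T)\cup V(P)$ with root $x$. Each of its non-leaves is a
non-leaf of $T$ or the tail of an arc of $P$.
\end{propo}
\proof
Every vertex except $x$ has one parent. Following parents from any vertex leads
to $P$, at the latest at $r$, and then to $x$.\QED

\paragraph{Dominators and hitting sets}
Fix $s\in C$. A vertex $x$ \emph{dominates} $y$ if it lies on every
$(s,y)$-dipath. Domination is the ancestor relation of a tree on $V(D)$ with
root $s$, the \emph{dominator tree}. A \emph{preorder} of this tree is the order
of first visits in a depth-first traversal.

\begin{thm}[Georgiadis and Tarjan~\cite{GT}]\label{t:GT}
The dominator tree has a preorder in which every $y\ne s$ satisfies at least one
of the following.
\begin{itemize}
\item The parent of $y$ in the dominator tree is an in-neighbor of $y$ in $D$.
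\item In $D$, the vertex $y$ has an earlier in-neighbor, and also a later
in-neighbor that it does not dominate.
\end{itemize}
\end{thm}

The last tool is a standard use of random sampling, see~\cite{AS}.

\begin{propo}\label{p:hit}
Let $\delta\ge1$. Given at most $N$ subsets of an $N$-element set, each of size
at least $\delta$, some set of at most $N(1+\ln\delta)/\delta$ elements meets
them all.
\end{propo}
\proof
Pick each element independently with probability $\ln\delta/\delta$. Each subset
is missed with probability at most $1/\delta$. Add one element for every missed
subset, and take expectations.\QED

\section{Out-Trees versus Out-Branchings}\label{sec:ratio}

\begin{thm}\label{t:ratio}
Let $k\ge1$ and $u\ge0$. Among all digraphs $D$ with $\ell_s(D)=k$ and exactly
$u$ useless arcs, the maximum of $\ell(D)$ is $3k-1+u$ if $k\ge2$, and $1+u$ if
$k=1$.
\end{thm}

\subsection{The Upper Bound}

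Let $T$ be an out-tree of $D$ with root $r$ and leaf set $L$. If $r\in C$, or if
$T$ is a single vertex, then $|L|\le k$. So assume that $T$ lies in $X$ and that
$r\notin L$. Fix $s\in C$ and an $(s,r)$-dipath. Let $s=v_0,v_1,\ldots,v_m=r$ be
the vertices that dominate $r$, in their order on this dipath.

Let $A_i$ be the set of vertices that can be reached from $s$ while avoiding
$v_i$; thus $A_0=\emptyset$. If $j<i$ then $v_j\in A_i$. If $j\ge i$ then
$v_j\notin A_i$, since otherwise we could continue along the fixed dipath and
reach $r$ without $v_i$. Hence every $(s,v_i)$-dipath contains $v_{i-1}$, and
$A_{i-1}\subseteq A_i$. It also follows that all vertices of a
$(v_{i-1},v_i)$-dipath, except $v_i$, lie in $A_i\setminus A_{i-1}$. These sets
are pairwise disjoint, so any choice of such dipaths for $i=1,\ldots,m$ combines
into an $(s,r)$-dipath.

Call $i\in\{1,\ldots,m\}$ \emph{thick} if some $(v_{i-1},v_i)$-dipath has an
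inner vertex, and let $q$ be the number of thick indices. For thick $i$ there
are two distinct, internally disjoint $(v_{i-1},v_i)$-dipaths. This is clear if
$(v_{i-1},v_i)$ is an arc. Otherwise it follows from Menger's theorem, because
an inner vertex common to all these dipaths would dominate $r$, and $v_{i-1}$ is
the only such vertex in $A_i\setminus A_{i-1}$. We therefore have
$(s,r)$-dipaths $P_1$ and $P_2$ that share only the vertices $v_0,\ldots,v_m$,
and such that $P_2$ has a vertex strictly between $v_{i-1}$ and $v_i$ for every
thick $i$. Put $Z=L\cap\{v_0,\ldots,v_m\}$.

\medskip\noindent
{\bf Claim 1:} \emph{$|L\setminus Z|\le2k$, and $|L\setminus Z|\le k$ if $q=0$.}\\
The out-tree $T_{P_j}$ has root $s$, and all vertices of $L\setminus V(P_j)$ are
among its leaves. So $|L\setminus V(P_j)|\le k$ for $j=1,2$. These two sets cover
$L\setminus Z$, and they coincide if $q=0$.

\medskip\noindent
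{\bf Claim 2:} \emph{$q\le k-1$.}\\
For every thick $i$, add to $P_1$ the part of $P_2$ that starts at $v_{i-1}$ and
stops just before $v_i$. The result is an out-tree with root $s$ and $q+1$
leaves.

\medskip\noindent
{\bf Claim 3:} \emph{$|Z|\le q+u$.}\\
For $v_j\in Z$, let $i\le j$ be the smallest index such that
$v_i,v_{i+1},\ldots,v_j$ is a dipath of $T$. Then $v_j$ is the first leaf of $T$
in the sequence $v_i,v_{i+1},\ldots$, so different members of $Z$ give different
indices $i$. We have $1\le i<m$, since $s\notin V(T)$ and $r\notin L$. Thus $v_i$
has a parent $x$ in $T$, and $x\ne v_{i-1}$ by the choice of $i$. If the arc
$(x,v_i)$ is not useless, then it is the last arc of an $(s,v_i)$-dipath
(Proposition~\ref{p:useless}). This dipath passes through $v_{i-1}$, so $i$ is
thick. Hence each of our indices is thick, or is the index of the head of a
useless arc.

\medskip
Together the claims give $|L|\le2k+(k-1)+u$. If $k=1$ then $q=0$, and they give
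$|L|\le1+u$.\QED

\subsection{The Extremal Digraphs}

First let $k\ge2$ and $u=0$. The digraph $D_k$ has the $4k+1$ vertices
\[
s,\qquad a_1,\ldots,a_{k+1},\qquad b_1,\ldots,b_{k+1},\qquad
v_1,\ldots,v_{k-1},\qquad z_1,\ldots,z_{k-1}.
\]
Write $r=z_{k-1}$. The arcs are
\begin{itemize}
\item those of the dipath $P_a=s,a_1,\ldots,a_{k+1},v_1,\ldots,v_{k-1},r$ and of
the dipath $P_b=s,b_1,\ldots,b_{k+1},v_1,\ldots,v_{k-1},r$,
\item $(v_i,z_i)$, $(z_i,v_{i+1})$ and $(r,z_i)$ for $1\le i\le k-2$,
\item $(z_i,a_{i+2})$ and $(z_i,b_{i+2})$ for $1\le i\le k-1$, and
\item $(r,a_1)$, $(r,b_1)$, $(a_{k+1},a_2)$ and $(b_{k+1},b_2)$.
\end{itemize}
Every out-branching has root $s$, since no arc enters $s$.

\medskip\noindent
\emph{No arc is useless.} It suffices to place each arc on a dipath from $s$.
The arcs of the first two groups lie on $P_a$ or $P_b$, on $P_a$ with a detour
through $z_i$, or on $P_a$ followed by $(r,z_i)$. For an arc from $z_i$ to some
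$a_j$, including the case $z_i=r$, follow $P_b$ to $v_i$ and then go to $z_i$.
For $(a_{k+1},a_2)$, follow $P_b$ and then the arc $(r,a_{k+1})$. The remaining
arcs are symmetric to these.

\medskip\noindent
\emph{There is an out-tree with $3k-1$ leaves.} Take all arcs whose tail is one
of $z_1,\ldots,z_{k-1}$, $a_{k+1}$, $b_{k+1}$, except $(b_{k+1},v_1)$. They form
an out-tree with root $r$ and leaves $a_1,\ldots,a_k$, $b_1,\ldots,b_k$ and
$v_1,\ldots,v_{k-1}$.

\medskip\noindent
\emph{Every out-branching has at most $k$ leaves.} Every arc that enters the set
$\{z_j:j\ge i\}\cup\{v_j:j>i\}$ has tail $v_i$. Hence no $v_i$ is a leaf, and the
dipath from $s$ to $v_1$ in the out-branching contains no $z_j$. It is therefore
an initial part of $P_a$ or $P_b$, and by symmetry we may assume the latter. So
the only possible leaves are the $2k$ vertices $a_1,\ldots,a_{k+1}$ and
$z_1,\ldots,z_{k-1}$. Split them into the $k$ pairs
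\[
\{a_1,a_{k+1}\}\qquad\text{and}\qquad\{a_{i+1},z_i\}\quad(1\le i\le k-1).
\]
The first pair is the set of all in-neighbors of $a_2$, and $\{a_{i+1},z_i\}$ is
the set of all in-neighbors of $a_{i+2}$. So each pair contains a non-leaf.

\medskip
By the upper bound, $\ell_s(D_k)=k$ and $\ell(D_k)=3k-1$. For $k=1$, let $D_1$ be
a dipath $s,r,w$, so that $\ell_s(D_1)=\ell(D_1)=1$.

For $u>0$, add to $D_k$ a dipath $s_0,s_1,\ldots,s_u$ with $s_u=s$ and all other
vertices new, and add the arcs $(r,s_1),\ldots,(r,s_u)$. The out-branchings of
the new digraph are those of $D_k$ preceded by this dipath. So $\ell_s$ is
unchanged, and the useless arcs are exactly the $u$ arcs $(r,s_j)$. They add $u$
leaves to the out-tree with root $r$. This completes the proof of
Theorem~\ref{t:ratio}.\QED

Already $D_3$, which has 13 vertices, has ratio $8/3>5/2$. For $k\ge3$ the
digraph $D_k$ is an oriented graph, and all its in-degrees are at most 2.

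\section{Lower Bounds from the Minimum In-Degree}\label{sec:degree}

\begin{thm}\label{t:degree}
There is an absolute constant $K$ such that the following holds for all $d\ge2$.
Let $\mathcal D$ be the class of digraphs and $h=d$, or let $\mathcal D$ be the
class of oriented graphs and $h=2d$.
\begin{itemize}
\item[(a)] If $D\in\mathcal D$ has $n$ vertices, minimum in-degree at least $d$
and no useless arcs, then
\[
\ell_s(D)\ \ge\ \Bigl(1-K\sqrt{\tfrac{\ln d}{d}}\Bigr)\,g(n,h).
\]
\item[(b)] For every $n>h$ there is a strongly connected $D\in\mathcal D$ with
$n$ vertices, minimum in-degree at least $d$ and $\ell_s(D)\le g(n,h)$.
\end{itemize}
\end{thm}

Part~(b) is proved in Section~\ref{sec:examples}. Until then $D$ is as in~(a).
We may assume that $d$ is large, since for bounded $d$ the claim is empty when
$K$ is large. All constants hidden by the $O$-notation are absolute. Put
\[
c=\lceil\sqrt{d\ln d}\,\rceil,\qquad \eps=\frac cd,\qquad
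\eta=\frac{1+\ln(d/2)}{d/2}=O(\eps^2).
\]
Note that $(d\ln d)/c\le c$ and $(\ln d)/c\le\eps$. An oriented graph on $m$
vertices has at most $\binom m2$ arcs. So in both classes,
\begin{equation}\label{eq:size}
\text{a subdigraph of $D$ of minimum in-degree at least $\gamma$ has more than
$\tfrac hd\gamma$ vertices.}
\end{equation}
In particular $|C|>h$.

We need four lemmas, whose proofs are deferred to Section~\ref{sec:lemmas}. Let
$T_0$ be an out-tree with root in $C$. A \emph{search order for $T_0$} is an
ordering of $V(D)$ that begins with $V(T_0)$ and in which every vertex outside
$T_0$ has an earlier in-neighbor.

\begin{lemma}\label{l:order}
Let $T_0$ have $t$ leaves, and fix a search order for $T_0$. Let
$I\subseteq V(D)$ and $W\subseteq V(D)\setminus V(T_0)$. Suppose that every vertex
of $W$ has at least $d/2$ earlier in-neighbors, or has an earlier in-neighbor in
$I$. Then $\ell_s(D)\ge(1-\eta)(t+|W|)-|I|$.
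\end{lemma}

\begin{lemma}\label{l:two}
Let $T_0$ be an out-branching of $D[C]$. There are two search orders for $T_0$
such that every vertex of $X$ has at least $d/2$ earlier in-neighbors in at least
one of them.
\end{lemma}

\begin{lemma}\label{l:core}
Let $H$ be a strongly connected subdigraph of $D$ with minimum in-degree at least
$d-c$. Then every vertex of $H$ is the root of an out-tree of $H$ with at least
$h-O(c)$ leaves.
\end{lemma}

For a vertex $r$, let $N_i(r)$ be the set of vertices whose shortest dipath to
$r$ has length $i$. Let $\rho\ge0$ be the smallest integer with
$|N_{\rho+1}(r)|\le c$, and put $B(r)=N_0(r)\cup\cdots\cup N_\rho(r)$. Then
$D[B(r)]$ has minimum in-degree at least $d-c$, and each of
$N_1(r),\ldots,N_\rho(r)$ has more than $c$ vertices. An out-tree with root $r$
is \emph{settled} if it contains all vertices of $B(r)$.

\begin{lemma}\label{l:forest}
If $\ell_s(D)\le2\sqrt{hn}$, then $D$ contains vertex-disjoint settled out-trees
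that together have at least $(1-O(\eps))n$ leaves.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{t:degree}(a):}
Let $k=\ell_s(D)$. By~(\ref{eq:g}) we may assume that $k\le2\sqrt{hn}$. Let
$T_1,\ldots,T_p$ be the out-trees from Lemma~\ref{l:forest}, with roots
$r_1,\ldots,r_p$.

\medskip\noindent
CASE 1: All roots $r_i$ lie in $C$.

\medskip\noindent
We may assume that $T_1$ has at least $(1-O(\eps))n/p$ leaves. For $i\ge2$, let
$H_i$ be a strong component of $D[B(r_i)]$ that is entered by no arc of
$D[B(r_i)]$. It has minimum in-degree at least $d-c$. Since $V(H_i)\subseteq
V(T_i)$, the $H_i$ are disjoint from each other and from $T_1$.

Starting with $T_1$, repeat the following step $p-1$ times. Take a shortest
dipath from the current out-tree to the union of the unused $H_i$; one exists
because $r_1\in C$. Say it ends in $x\in V(H_i)$. Add this dipath, and the
out-tree of $H_i$ with root $x$ given by Lemma~\ref{l:core}. The result is an
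out-tree that avoids all $H_j$ that are still unused. At most one leaf is lost,
and $h-O(c)$ are gained. By Proposition~\ref{p:extend},
\[
k\ \ge\ (1-O(\eps))\Bigl(\frac np+(p-1)h\Bigr)\ \ge\ (1-O(\eps))\,g(n,h).
\]
In particular, part~(a) is now proved for strongly connected digraphs.

\medskip\noindent
CASE 2: One of the trees, say $T$, has its root $r$ in $X$.

\medskip\noindent
The digraph $D[C]$ is strongly connected and has minimum in-degree at least $d$.
So it has an out-branching $T_0$ with $t\ge(1-O(\eps))\,g(|C|,h)$ leaves. Take
the two search orders from Lemma~\ref{l:two}. For $j=1,2$, let $W_j$ be the set
of vertices of $X$ with at least $d/2$ earlier in-neighbors in order $j$. As
$W_1\cup W_2=X$, Lemma~\ref{l:order} gives
\begin{equation}\label{eq:half}
k\ \ge\ (1-\eta)\bigl(t+|X|/2\bigr).
\end{equation}
If the minimum defining $g(|C|,h)$ is attained at an integer that is at least 2,
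then the same integer shows that $g(n,h)\le g(|C|,h)+|X|/2$, and we are done. So
assume that $g(|C|,h)=|C|$. If $n\ge9h$, then
\[
|C|+\frac{|X|}2\ \ge\ \frac{n+h}2\ \ge\ 2h+\frac n3\ \ge\ g(n,h),
\]
and again~(\ref{eq:half}) suffices.

It remains to treat $n<9h$. Now $T$ has $O(\eps n)=O(c)$ non-leaves. Put
$B=B(r)$. Then $B\subseteq V(T)\subseteq X$, and $|B|\ge h-2c$
by~(\ref{eq:size}). Fix $j\in\{1,2\}$, and let $x$ be the first vertex of $B$ in
order $j$. A shortest $(x,r)$-dipath $P$ lies in $B$ and has length at most
$n/c=O(c)$. So $T_P$ is an out-tree on $V(T)$ with root $x$, and its set $I$ of
non-leaves has size $O(c)$.

Move the vertices of $I$ that come after $x$ to the positions directly after $x$,
sorted by their depth in $T_P$. Each moved vertex is preceded by its parent in
$T_P$, and no other vertex loses a predecessor. So we still have a search order
for $T_0$. In it, every vertex of $B\setminus I$ comes after all of $I$, and hence
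after its parent in $T_P$. Lemma~\ref{l:order}, applied to $I$ and
$W=(W_j\cup B)\setminus I$, gives
\[
k\ \ge\ (1-\eta)\bigl(t+|W_j\cup B|\bigr)-O(c).
\]
We average over $j$ and use $|W_1\cup B|+|W_2\cup B|\ge|X|+|B|$ and $|C|>h$. This
gives
\[
k\ \ge\ (1-O(\eps))\Bigl(|C|+\frac{|X|+h}2\Bigr)\ \ge\
(1-O(\eps))\Bigl(h+\frac n2\Bigr)\ \ge\ (1-O(\eps))\,g(n,h).
\]
\QED

For bounded $d$ we can use the bound $\frac1{12}\sqrt n$ from~\cite{BD} quoted in
the introduction. Together with Theorem~\ref{t:degree} and~(\ref{eq:g}), it gives
the following.

\begin{cor}
Consider the least value of $\ell_s(D)$ over digraphs with $n$ vertices, minimum
in-degree at least $d$ and no useless arcs.
\begin{itemize}
\item It is $\Theta(\sqrt{dn})$ for all $n>d\ge3$, with absolute constants. For
oriented graphs the same holds for all $d\ge2$ and $n>2d$.
\item If $d\to\infty$ and $n/d\to\infty$, it is $(2+o(1))\sqrt{dn}$. For oriented
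graphs it is $(2\sqrt2+o(1))\sqrt{dn}$.
\end{itemize}
These statements also hold if the minimum is taken over strongly connected
digraphs only.
\end{cor}

\subsection{Proofs of the Lemmas}\label{sec:lemmas}

\noindent{\bf Proof of Lemma~\ref{l:order}:}
Give every vertex outside $V(T_0)\cup W$ an earlier in-neighbor as its parent.
Together with $T_0$ this forms a spanning out-forest. One of its trees contains
$T_0$, and the others are rooted at the vertices of $W$. So its set $\Lambda$ of
leaves has size at least $t+|W|$.

Consider the vertices of $W$ whose earlier in-neighbors all lie in
$\Lambda\setminus I$. Each has at least $d/2$ earlier in-neighbors. By
Proposition~\ref{p:hit}, some $Q\subseteq\Lambda$ with $|Q|\le\eta|\Lambda|$
contains an earlier in-neighbor of each of them. Hence every vertex of $W$ can be
given an earlier parent outside $\Lambda\setminus(Q\cup I)$. All parents chosen
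outside $T_0$ precede their children, so we obtain an out-branching. The vertices
of $\Lambda\setminus(Q\cup I)$ are leaves of it.\QED

\noindent{\bf Proof of Lemma~\ref{l:two}:}
Fix $s\in C$ and take the preorder from Theorem~\ref{t:GT}. Form a second
preorder by reversing the order of the children at every vertex of the dominator
tree. An ancestor precedes its descendants in both orders. Two vertices of which
neither dominates the other appear in opposite orders.

Every $y\ne s$ has an earlier in-neighbor in both orders. Indeed, in the second
alternative of Theorem~\ref{t:GT}, the later in-neighbor is neither a descendant
nor an ancestor of $y$, so it precedes $y$ in the second order. If $(x,y)$ is an
arc with $y\in X$, then $y$ does not dominate $x$ (Proposition~\ref{p:useless}),
so $x$ precedes $y$ in at least one order. Thus one of the orders puts at least
half of the in-neighbors of $y$ before $y$. Finally move $C$ to the front of both
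orders. No vertex of $X$ loses a predecessor.\QED

\noindent{\bf Proof of Lemma~\ref{l:core}:}
Let $T$ be a breadth-first search tree of $H$ from the given vertex $x$, with
layers $S_0=\{x\},S_1,\ldots,S_m$. If some layer has at least $h$ vertices, cut
$T$ off at that layer. So assume that all layers have fewer than $h$ vertices.

Put $Y_j=S_j\cup\cdots\cup S_m$ and $h'=\frac hd(d-2c)\ge h-4c$. For $j\ge1$, all
in-neighbors in $H$ of vertices of $Y_j$ lie in $Y_{j-1}$. So if $j<m$ and
$|S_j|\le c$, then $H[Y_{j+1}]$ has minimum in-degree at least $d-2c$, and
$|Y_{j+1}|\ge h'$ by~(\ref{eq:size}). In particular $|Y_1|\ge h'$. Let $a\ge1$ be
the largest index with $|Y_a|\ge h'$. Then $|Y_a|<2h$ and $|Y_{a-1}|<3h$.
Moreover $|S_j|>c$ for $a\le j<m$, so $Y_a$ consists of at most $2h/c+1$ layers.

By Proposition~\ref{p:hit}, some $Q\subseteq Y_{a-1}$ with
$|Q|\le3h\eta=O(\ln d)$ contains an in-neighbor in $H$ of every vertex of $Y_a$.
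The dipaths of $T$ from $x$ to $Q$ form an out-tree with at most
$|Q|(2h/c+1)=O(c)$ vertices in $Y_a$. Attach all other vertices of $Y_a$ to $Q$
as leaves.\QED

\noindent{\bf Proof of Lemma~\ref{l:forest}:}
Let $k=\ell_s(D)$. Take a search order for a single vertex of $C$, and let $W$ be
the set of vertices with at least $d/2$ earlier in-neighbors.
Lemma~\ref{l:order} gives $|W|\le k/(1-\eta)\le2k$. Every vertex outside $W$ has
more than $d/2$ later in-neighbors. By Proposition~\ref{p:hit}, there is a set $I$
with $|I|\le\eta n$ that contains an in-neighbor of every vertex of $W$ and a
later in-neighbor of every other vertex.

Give each vertex outside $I\cap W$ such an in-neighbor as its parent. No cycle
arises, since a cycle would lie in $I\setminus W$, where every vertex precedes
its parent. So we have a spanning out-forest with root set $I\cap W$. It has at
most $\min\{2k,\eta n\}$ trees and at most $\eta n$ non-leaves.

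We now merge trees as long as the number $j$ of unsettled trees exceeds $k/d^2$.
Let $T$ be a smallest unsettled tree, so that $|V(T)|\le n/j$, and let $r$ be its
root. Choose $x\in B(r)\setminus V(T)$ with $x\in N_i(r)$ and $i$ as small as
possible. The sets $N_0(r),\ldots,N_{i-1}(r)$ lie in $V(T)$, so
$(i-1)c\le n/j$. Let $P$ be a shortest $(x,r)$-dipath. Its only vertex outside
$T$ is $x$. Replacing $T$ by $T_P$ therefore attaches all of $V(T)$ to the tree
containing $x$, and it creates at most $i\le n/(jc)+1$ new non-leaves
(Proposition~\ref{p:reroute}).

The tree containing $x$ keeps its root and only gains vertices. So settled trees
remain settled, and $j$ decreases in every step. The values of $j$ are thus
distinct integers in the interval $(k/d^2,2k]$, and there are at most $\eta n$
steps. Hence the total number of new non-leaves is at most
\[
\frac nc\bigl(1+\ln(2d^2)\bigr)+\eta n=O(\eps n).
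\]
At the end at most $k/d^2$ trees are unsettled. Each has at most $3k$ leaves by
Theorem~\ref{t:ratio}, so together they have at most
$3k^2/d^2\le12hn/d^2\le24n/d$ leaves. All other leaves of the forest belong to
settled trees.\QED

\subsection{Matching Examples}\label{sec:examples}

The following construction generalizes the example for $d=3$ in~\cite{AFGKS}.

\medskip\noindent{\bf Proof of Theorem~\ref{t:degree}(b):}
If $g(n,h)\ge n-1$, any strongly connected member of $\mathcal D$ with minimum
in-degree $d$ will do. We can take the vertex set $\mathbb Z_n$ with arcs from
$i$ to $i+1,\ldots,i+d$.

Otherwise the minimum defining $g(n,h)$ is attained at some $p\ge2$, and we claim
that $n-1\ge p(h+1)$. For $p=2$ this follows from $h+n/2<n-1$. For $p\ge3$,
comparing $p$ with $p-1$ gives $n\ge p(p-1)h\ge2ph>p(h+1)$. So we can split the
$n$ vertices into a single vertex $s$ and $p$ \emph{arms}, each with at least
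$h+1$ and at most $\lceil(n-1)/p\rceil$ vertices.

In each arm choose a set $Y$ of $h+1$ vertices and a vertex $y\in Y$. On $Y$ put
a complete digraph if $h=d$, and a regular tournament if $h=2d$. Add a dipath
from $s$ to $y$ whose inner vertices are the vertices of the arm outside $Y$.
Finally add arcs from all vertices of $Y\setminus\{y\}$ to all vertices of this
dipath other than $y$. The resulting digraph is in $\mathcal D$, is strongly
connected, and has minimum in-degree at least $d$.

Consider an out-branching. An arm that does not contain the root can only be
traversed along its dipath from $s$ to $y$, so its leaves lie in
$Y\setminus\{y\}$. Since there is such an arm, $s$ is not a leaf. Thus all arms
but one contain at most $h$ leaves. The remaining arm contains a non-leaf, so it
has at most $\lceil(n-1)/p\rceil-1\le n/p$ leaves. The total is at most
$(p-1)h+n/p=g(n,h)$.\QED

\section{Discussion}\label{sec:disc}

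The algorithm of~\cite{BD} accepts as soon as it finds an out-tree with $3k$
leaves, and it was noted there that a factor $5/2$ would improve the constant in
the exponent of its running time. Theorem~\ref{t:ratio} shows that the factor in
this step cannot be lowered.

Small in-degrees are essential in the digraphs $D_k$. Suppose that $D$ has no
useless arcs and large minimum in-degree $d$. Lemmas~\ref{l:order}
and~\ref{l:two} give $\ell_s(D)\ge(1-\eta)|X|/2$. An out-tree with more than
$\ell_s(D)$ leaves lies in $X$, so $\ell(D)\le(2+O(\ln d/d))\,\ell_s(D)$. The
factor $5/2$ is therefore valid once the minimum in-degree is large enough.

Theorem~\ref{t:degree} determines the leading constant only as $d\to\infty$, and
for small fixed $d$ its lower bound adds nothing to~\cite{BD}. We also do not
know the true order of the relative error, for which our proof gives
$O(\sqrt{\ln d/d})$. In undirected graphs of minimum degree $d$, the fraction of
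vertices that cannot be made leaves is of order $\ln d/d$ in the worst
case~\cite{CWY}. It would be interesting to know whether this is the right order
here as well.

\end{document}
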